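# Spanning trees on the four-dimensional hypercubic lattice and a modular $L$-value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form the spanning tree constant of $\mathbb Z^4$, which has so far been known only numerically:
$$\frac1{\pi^4}\int_{[0,\pi]^4}\log\Big(8-2\sum_{j=1}^4\cos\theta_j\Big)\,d\theta=\frac{162L(f,4)}{\pi^4}+\frac{14\zeta(3)}{3\pi^2}.$$
Here $f(\tau)=[\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)]^2$ is the newform of weight 4 and level 6. The proof passes through an iterated integral of Eisenstein series that ends at a CM point.

*Keywords:* spanning trees, Mahler measures, Domb numbers, modular forms, special $L$-values.

*MSC 2020:* 11R06, 11F67, 05C05, 33C20.

## 1. Introduction

The number of spanning trees in a box of side $n$ in $\mathbb Z^d$ is $\exp[(h_d+o(1))n^d]$, where (see [4, 15])
$$h_d:=\frac1{\pi^d}\int_{[0,\pi]^d}\log\Big(2d-2\sum_{j=1}^d\cos\theta_j\Big)\,d\theta .\tag{1.1}$$
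Thus $h_d$ is the logarithmic Mahler measure of $2d+\sum_j(x_j+x_j^{-1})$. For the hypercubic lattices and their body-centred relatives, the following evaluations are known:
$$h_2=\frac{4G}{\pi},\qquad h_3=\frac{24\sqrt6}{\pi^3}L(f_{3,24},3),\tag{1.2}$$
$$h_3^{\rm bcc}=\frac{64}{\pi^3}L(f_{3,16},3),\qquad h_4^{\rm bcc}=\frac{192}{\pi^4}L(f_{4,8},4)+\frac{7\zeta(3)}{\pi^2}.\tag{1.3}$$
Here $G$ is Catalan's constant, and $f_{k,N}$ is a suitable newform of weight $k$ and level $N$. The value of $h_2$ is classical [16]. The formula for $h_3$ is due to Bertin, Feaver, Fuselier, Lalín and Manes [2] (see also [8]). Samart [14] proved the first formula in (1.3), and Papanikolas, Rogers and Samart [11] proved the second.

No such formula has been available for $h_4$. Shrock and Wu [15] found $h_4=2.0000(5)$, and Felker and Lyons [7] showed that $h_4\ne2$. Joyce and Zucker [9] computed these integrals to high precision. Guttmann and Rogers [8] gave closed forms for the regular lattices in two and three dimensions, but only the numerical value
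$$h_4=1.999707644517\ldots\tag{1.4}$$

To evaluate $h_4$, we need three modular objects. For $\operatorname{Im}\tau>0$, write $q=e^{2\pi i\tau}$ and $\eta_d=\eta(d\tau)$, where $\eta$ is the Dedekind eta function. The first object is the newform
$$f(\tau):=(\eta_1\eta_2\eta_3\eta_6)^2=\sum_{n\ge1}a_nq^n,\qquad L(f,s):=\sum_{n\ge1}\frac{a_n}{n^s}.$$
The second is the Eisenstein series
$$g(\tau):=\frac{E_4(\tau)-16E_4(2\tau)-9E_4(3\tau)+144E_4(6\tau)}{120},\tag{1.5}$$
where $E_4=1+240\sum_{m,n\ge1}m^3q^{mn}$. The third is an Eichler integral of an Eisenstein series of weight 2,
$$\ell(\tau):=4\sum_{\substack{j,k\ge1\\ j,k\text{ odd}}}\frac{q^{jk/2}-q^{3jk/2}}{j}.\tag{1.6}$$

**Theorem 1.1.** (a) *We have*
$$h_4=\frac{7\zeta(3)}{2\pi^2}+4\int_0^\infty g(iy)\,\ell(iy)\,y\,dy.\tag{1.7}$$

(b) *We have*
$$h_4=12L'(f,0)+\frac{14\zeta(3)}{3\pi^2}=\frac{162L(f,4)}{\pi^4}+\frac{14\zeta(3)}{3\pi^2}.\tag{1.8}$$

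**Remark.** Since $L'(f,0)\approx0.119278$, formula (1.8) agrees with (1.4). We have not found (1.8) in the literature, even as a conjecture. □

**Remark.** The closest earlier work is [11] and Zhou's evaluation [17, 18] of the Green function of $\mathbb Z^4$:
$$\frac1{\pi^4}\int_{[0,\pi]^4}\frac{d\theta}{1-\frac14\sum_j\cos\theta_j}=\frac{24L(f,2)}{\pi^2}.$$
This involves a critical $L$-value, whereas $L(f,4)$ is not critical. The $_3F_2$ series in (2.2) below and its Mellin–Barnes representation are also used in [18]. The same newform occurs, through $L(f,5)$, in Rodríguez-Villegas's formula for the Mahler measure of $1+x_1+\dots+x_5$, recently proved by Brunault and Wang (see [19, §1.1]). We use none of these three evaluations. □

In §2, we write $h_4$ as an integral from a CM point to a cusp. In §3, we remove the CM point and prove Theorem 1.1(a). In §4, we prove Theorem 1.1(b). Some related problems are discussed in §5.

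## 2. Integrals involving the Domb numbers

In §2.1, we reduce (1.1) to a single integral. In §2.2, we parametrize this integral on an ideal hexagon. In §2.3, we express the integrand through $g$ and $\ell$.

### 2.1. Reduction to a single integral

The Domb numbers and their generating function are
$$D_n:=\sum_{j+k+l+m=n}\Big(\frac{n!}{j!\,k!\,l!\,m!}\Big)^2\le16^n,\qquad \mathscr D(z):=\sum_{n\ge0}D_nz^n .$$

**Lemma 2.1.** *We have*
$$h_4=\lim_{\delta\to0^+}\Big[-\frac{\log\delta}2-\frac1\pi\int_\delta^{1/16}\mathscr D(z)\arccos(4\sqrt z)\,\frac{dz}z\Big].$$

*Proof.* The constant term of $\big[\sum_{j=1}^4(x_j+x_j^{-1})\big]^{2n}$ is $\binom{2n}nD_n$, and the odd powers have no constant term. Expanding the logarithm in (1.1) gives
$$h_4=\log8-\sum_{n\ge1}\binom{2n}n\frac{D_n}{2n\,64^n}.\tag{2.1}$$
Now use the elementary integrals
$$\int_0^{1/16}z^{n-1}\arccos(4\sqrt z)\,dz=\frac{\pi\binom{2n}n}{2n\,64^n},\qquad \int_\delta^{1/16}\arccos(4\sqrt z)\frac{dz}z=-\pi\log(8\sqrt\delta)+o(1).$$
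Positivity justifies termwise integration. ∎

### 2.2. Modular parametrization on a hexagon

Put
$$z:=-\Big(\frac{\eta_2\eta_6}{\eta_1\eta_3}\Big)^6,\qquad Z:=\frac{(\eta_1\eta_3)^4}{(\eta_2\eta_6)^2},$$
$$t:=\frac{108(\eta_1\eta_3)^{12}}{(\eta_1^{12}+27\eta_3^{12})^2},\qquad F:=\Big(\sum_{m,n\in\mathbb Z}q^{m^2+mn+n^2}\Big)^2 .$$
We quote the following facts from the theories of levels 3 and 6 (see [5, 6, 12]). The form $Z$ lies in $M_2(\Gamma_0(6))$. Near $\tau=i\infty$,
$$Z=\mathscr D(z),\qquad t=-\frac{108z}{(1-16z)^3},\qquad F=(1-16z)Z={}_3F_2\big(\tfrac13,\tfrac12,\tfrac23;1,1;t\big).\tag{2.2}$$
Moreover,
$$F(\tau+1)=F(\tau),\qquad F\Big(-\frac1{3\tau}\Big)=-3\tau^2F(\tau).\tag{2.3}$$
Finally, the Hauptmodul $t$ maps the triangle
$$\Delta:=\{0<\operatorname{Re}\tau<\tfrac12,\ |\tau|>\tfrac1{\sqrt3}\}$$
conformally onto the upper half-plane. It sends the vertices $i\infty$, $i/\sqrt3$ and $\tau_0:=\frac12+\frac i{2\sqrt3}$ to $0$, $1$ and $\infty$.

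The angle of $\Delta$ at $\tau_0$ is $\pi/6$, so twelve reflected copies of $\Delta$ tile an ideal hexagon $H$ centred at $\tau_0$. Let $\xi$ map $\Delta$ conformally onto the sector $\{|\xi|<1,\ 0<\arg\xi<\pi/6\}$, with the vertices matched as in Table 1. By Schwarz reflection, $\xi$ extends to a conformal map of $H$ onto the unit disc.

**Table 1.** Coordinates of the vertices of $\Delta$.

| $\tau$ | $\xi$ | $t$ | $T$ | $z$ |
|---|---|---|---|---|
| $i\infty$ | $1$ | $0$ | $0$ | $0$ |
| $i/\sqrt3$ | $e^{\pi i/6}$ | $1$ | $-i/\sqrt3$ | $-1/32$ |
| $\tau_0$ | $0$ | $\infty$ | $\infty$ | $1/16$ |

Write $\nu:=e^{\pi i/3}$ and $\omega:=\nu^2$. The transformation $\rho(\tau):=1/(3-3\tau)$ fixes $\tau_0$ and acts on $H$ by $\xi\mapsto\nu\xi$. The imaginary axis is a side of $H$ and corresponds to $\xi=e^{i\varphi}$ with $0<\varphi<\pi/3$. On this side, $y\mapsto1/(3y)$ corresponds to $\varphi\mapsto\pi/3-\varphi$.

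Set $T:=(\xi^{-1}-\xi)/\sqrt3$. Then
$$t=-\frac{(\xi^{-3}-\xi^3)^2}4=-\frac{27T^2(1+T^2)^2}{4},\qquad z=\frac{T^2}{16(1+T^2)}.\tag{2.4}$$
The first equality holds because both sides map $\Delta$ conformally onto the upper half-plane and agree at the vertices. The last holds because both sides solve the middle equation of (2.2) and vanish at $i\infty$.

On the ray $\operatorname{Re}\tau=\frac12$ above $\tau_0$, the coordinate $\xi$ runs through $(0,1)$ and $z$ decreases from $\frac1{16}$ to $0$. There $\arccos(4\sqrt z)$ equals
$$\psi:=\operatorname{arccot}T=\sqrt3\sum_{k\ge0}\Big(\frac{\xi^{6k+1}}{6k+1}-\frac{\xi^{6k+5}}{6k+5}\Big).\tag{2.5}$$
Define two holomorphic 1-forms on $H$ by
$$\Lambda:=-\psi\frac{dT}T=\psi\,\frac{1+\xi^2}{1-\xi^2}\,\frac{d\xi}\xi,\qquad \Omega:=F\Lambda .$$
By (2.2) and (2.4), we have $Z\,dz/z=2F\,dT/T$. At $\tau_Y:=\frac12+iY$, we have $z\sim e^{-2\pi Y}$ as $Y\to\infty$. Lemma 2.1 therefore becomes
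$$h_4=\lim_{Y\to\infty}\Big[\pi Y-\frac2\pi\int_{\tau_0}^{\tau_Y}\Omega\Big].\tag{2.6}$$

### 2.3. Eisenstein series and theta functions

We write $\vartheta_2,\vartheta_3,\vartheta_4$ for Jacobi's theta constants with nome $e^{\pi i\tau}$. The classical identities used below may be found in [3]. The identity in part (a) of the next lemma also underlies the Mahler measure expansions of [12].

**Lemma 2.2.** (a) *On $H$, we have $F\,dT/T=\pi i\,g\,d\tau$.*

(b) *On the imaginary axis, we have $\psi=\frac\pi2+i\ell$.*

*Proof.* (a) Both $Z\cdot\frac qz\frac{dz}{dq}$ and $g$ lie in $M_4(\Gamma_0(6))$, and both equal
$$1+2q-14q^2+38q^3-142q^4+O(q^5).$$
They coincide, since the Sturm bound is 4.

(b) The product formulae for the theta constants give
$$e^{\ell}=\frac{\vartheta_3(\tau)\vartheta_4(3\tau)}{\vartheta_4(\tau)\vartheta_3(3\tau)}.$$
Let $a,b,c$ be the values of $\vartheta_3,\vartheta_2,\vartheta_4$ at $2\tau$, and let $a',b',c'$ be their values at $6\tau$. Landen's formulae read
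$$\vartheta_3(\tau)^2=a^2+b^2,\qquad\vartheta_4(\tau)^2=a^2-b^2,\qquad\vartheta_3(\tau)\vartheta_4(\tau)=c^2.$$
Legendre's modular equation of degree 3 reads $aa'-bb'=cc'$. Hence
$$\cosh\ell=\frac{(aa')^2-(bb')^2}{(cc')^2}=\frac{aa'+bb'}{cc'},\qquad \sinh^2\ell=\frac{4aba'b'}{(cc')^2}=-16z,$$
where the last step uses $ab/c^2=2(\eta_2/\eta_1)^6$.

By (2.4), it follows that $T^2=-\tanh^2\ell$. On the imaginary axis, $\ell>0$ and $T=-\frac{2i}{\sqrt3}\sin\varphi$. So $T=-i\tanh\ell$, and $\psi=\frac\pi2-\arctan T=\frac\pi2+i\ell$. ∎

**Lemma 2.3.** *For $y>0$, we have*
$$g(iy)=\frac2{y^4}\sum_{\substack{m,n\ge1\\ n\text{ odd}}}m^3\Big(\frac19e^{-\pi mn/(3y)}-e^{-\pi mn/y}\Big).\tag{2.7}$$
*As $Y\to\infty$, we have*
$$\int_0^Yg(iy)\Big(y^2+\frac16\Big)dy=\frac{Y^3}3+\frac Y6-\frac{5\zeta(3)}{12\pi^3}+o(1).\tag{2.8}$$

*Proof.* Applying $E_4(iy)=y^{-4}E_4(i/y)$ to each term of (1.5) gives (2.7). In particular, $g(iy)$ decays exponentially as $y\to0^+$. By analytic continuation of the Mellin transform, for $s>0$ we have
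$$\int_0^Yg(iy)y^{s-1}dy=\frac{Y^s}s+\frac{\Gamma(s)}{(2\pi)^s}L(g,s)+o(1),$$
where
$$L(g,s)=2(1-2^{4-s})(1-3^{2-s})\zeta(s)\zeta(s-3).$$
Since $\zeta'(-2)=-\zeta(3)/(4\pi^2)$, we have $L(g,1)=-7\zeta(3)/\pi^2$. Also $L(g,3)=2\zeta(3)/3$. These two values yield (2.8). ∎

## 3. Integrals ending at the CM point $\tau_0$

We split $\Omega$ according to the action of the rotation $\rho$. In §3.1, we move the non-invariant part to the imaginary axis, in the spirit of Manin's relations for periods of cusp forms [10]. The invariant part cannot be moved in this way. We evaluate two Mellin–Barnes integrals in §3.2 and use them in §3.3 to compute it.

### 3.1. The non-invariant part

For a holomorphic function or 1-form $\Phi$ on $H$, let $\Phi_{[k]}$ be the component that is multiplied by $\nu^k$ under $\xi\mapsto\nu\xi$. The form $\Lambda$ is odd in $\xi$, so $\Lambda=\Lambda_{[1]}+\Lambda_{[3]}+\Lambda_{[5]}$.

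By (2.3), we have $F(\rho\tau)=-3(\tau-1)^2F(\tau)$. For $\sigma\in\{\tau_0,\bar\tau_0\}$, we have
$$\rho\tau-\sigma=\frac{\tau-\sigma}{3(\tau-1)(\sigma-1)}.$$
Consequently, the three functions
$$F_{[2]}=-3(\tau-\bar\tau_0)^2F,\qquad F_{[3]}=2(3\tau^2-3\tau+1)F,\qquad F_{[4]}=-3(\tau-\tau_0)^2F\tag{3.1}$$
have the indicated eigenvalues. Their sum is $F$, so they are all its components. In particular, $\Omega_{[0]}=F_{[3]}\Lambda_{[3]}$.

**Proposition 3.1.** *As $Y\to\infty$, we have*
$$\int_{\tau_0}^{\tau_Y}(\Omega-\Omega_{[0]})=\frac{\pi^2Y^3}3+\frac{5\pi^2Y}{12}-\frac{5\zeta(3)}{12\pi}-2\pi\int_0^\infty g(iy)\ell(iy)\,y\,dy+o(1).$$

*Proof.* Consider the holomorphic 1-form
$$\Theta:=\sum_{k=1}^5\frac{\Omega_{[k]}}{1-\nu^k}.$$
The Taylor coefficients of $\Omega$ in $\xi$ are real. Since $\operatorname{Re}(1-\nu^k)^{-1}=\frac12$, we have $2\operatorname{Re}\Theta=\Omega-\Omega_{[0]}$ along $\arg\xi=0$. Since $\nu^{k/2}/(1-\nu^k)$ is purely imaginary, we have $\operatorname{Re}\Theta=0$ along $\arg\xi=\pi/6$. Cauchy's theorem on $\Delta\cap\{\operatorname{Im}\tau<Y\}$ gives
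$$\int_{\tau_0}^{\tau_Y}(\Omega-\Omega_{[0]})=2\operatorname{Re}\int_{i/\sqrt3}^{iY}\Theta+2\operatorname{Re}\int_{iY}^{\tau_Y}\Theta.\tag{3.2}$$

Let $\Lambda_j$ be the pullback of $\Lambda$ under $\xi\mapsto\omega^j\xi$. For odd $b$, we have $\Lambda_{[b]}=\frac13\sum_{j=0}^2\omega^{-bj}\Lambda_j$. Hence $\Theta=F\sum_{j=0}^2P_j\Lambda_j$, where
$$FP_j=\frac13\sum_{\substack{a\in\{2,3,4\},\ b\in\{1,3,5\}\\ a+b\ne6}}\frac{\omega^{-bj}F_{[a]}}{1-\nu^{a+b}} .$$
Substituting (3.1), we find
$$P_0=-\tau^2+\tau+\frac16,\qquad P_1=-\frac{\tau^2}2-\tau+\frac13,\qquad P_2=\frac{1-3\tau^2}2 .$$

We first treat the three summands on the imaginary axis $\tau=iy$. By Lemma 2.2,
$$FP_0\Lambda_0=\pi g\Big(y^2+\frac16+iy\Big)\Big(\frac\pi2+i\ell\Big)dy .$$

For the second summand, put $y^*=1/(3y)$. Then $\omega\xi(iy)=-\overline{\xi(iy^*)}$. As $\Lambda$ is odd with real coefficients, $\Lambda_1$ at $iy$ equals $-\overline{\Lambda_0}$ at $iy^*$. By (2.3),
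$$F(iy)P_1(iy)=F(iy^*)\overline{P_0(iy^*)}.$$
Therefore
$$\operatorname{Re}\int_{i/\sqrt3}^{iY}FP_1\Lambda_1=\operatorname{Re}\int_{i/(3Y)}^{i/\sqrt3}FP_0\Lambda_0 .$$

For the third summand, (2.5) shows that $\psi(\xi)+\psi(\omega\xi)+\psi(\omega^2\xi)=0$. The first two terms have real parts $\frac\pi2$ and $-\frac\pi2$, so $\psi(\omega^2\xi)$ is purely imaginary. The quantities $F$, $P_2$ and $d\log T(\omega^2\xi)$ are real here. Thus $\operatorname{Re}(FP_2\Lambda_2)=0$.

Adding up, we obtain
$$2\operatorname{Re}\int_{i/\sqrt3}^{iY}\Theta=\pi^2\int_{1/(3Y)}^Yg\Big(y^2+\frac16\Big)dy-2\pi\int_{1/(3Y)}^Yg\,\ell\,y\,dy.\tag{3.3}$$
The last integral converges as $Y\to\infty$, because $g$ decays exponentially at $y=0$, $\ell=O(1/y)$ there, and $\ell$ decays exponentially at $y=\infty$.

On the horizontal segment in (3.2), both $1-\xi$ and $d\xi/d\tau$ are $O(e^{-\pi Y})$. The forms $\Lambda_1$ and $\Lambda_2$ have only logarithmic singularities at $\xi=1$, so they contribute $o(1)$. Up to an exponentially small error, $F\Lambda_0=-\frac{\pi^2i}2d\tau$. Since $\operatorname{Im}P_0(u+iY)=Y(1-2u)$, we get
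$$2\operatorname{Re}\int_{iY}^{\tau_Y}\Theta=\pi^2\int_0^{1/2}Y(1-2u)\,du+o(1)=\frac{\pi^2Y}4+o(1).$$
Combining this with (3.2), (3.3) and (2.8) proves the claim. ∎

### 3.2. Third-order deformations of Mellin–Barnes integrals

Define
$$J(\alpha):=\frac1{2\pi i}\int_{\operatorname{Re}u=1/4}\Gamma(u)^2\,\Gamma\big(\tfrac12-u\big)^2\,\frac{\tan\pi u}{u-\alpha}\,du .$$

**Lemma 3.2.** *We have $J(\frac12)=-14\zeta(3)$ and $J(0)=28\zeta(3)$.*

*Proof.* We use Barnes's second lemma and Wilson's integral [1, §§2.4, 3.6]:
$$\frac1{2\pi i}\int\frac{\Gamma(b_1+u)\Gamma(b_2+u)\prod_{j=1}^3\Gamma(c_j-u)}{\Gamma(S-u)}du=\prod_{j=1}^3\frac{\Gamma(c_j+b_1)\Gamma(c_j+b_2)}{\Gamma(S-c_j)},\tag{3.4}$$
$$\frac1{2\pi i}\int\frac{\prod_{j=1}^4\Gamma(c_j+w)\Gamma(c_j-w)}{\Gamma(2w)\Gamma(-2w)}dw=\frac{2\prod_{j<k}\Gamma(c_j+c_k)}{\Gamma(c_1+c_2+c_3+c_4)}.\tag{3.5}$$
Here $S=b_1+b_2+c_1+c_2+c_3$, and each contour separates the increasing sequences of poles from the decreasing ones. We also need the expansion
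$$R(\varepsilon):=\frac{\Gamma(\frac12+\varepsilon)}{\Gamma(\frac12)}=\exp\Big(\kappa_1\varepsilon+\kappa_2\varepsilon^2-\frac{7\zeta(3)}3\varepsilon^3+O(\varepsilon^4)\Big).$$
The constants $\kappa_1$ and $\kappa_2$ will cancel.

In (3.4), take $c_1=c_2=c_3=\frac12$, $b_1=0$ and $b_2=\varepsilon-\frac12$, with small $\varepsilon>0$. At $\varepsilon=0$, the integrand is that of $J(\frac12)$. Moving the contour to $\operatorname{Re}u=\frac14$ crosses only the pole $u=\frac12-\varepsilon$. Hence
$$J\big(\tfrac12\big)=\lim_{\varepsilon\to0^+}\Gamma(\varepsilon)^3\Big[\frac1{R(\varepsilon)^3}-\frac{R(-\varepsilon)}{R(2\varepsilon)}\Big]=(7-21)\zeta(3).$$

In (3.5), take $c_1=c_2=c_3=\frac14$, $c_4=\varepsilon-\frac14$ and $w=u-\frac14$. At $\varepsilon=0$, the integrand is
$$\pi\,\Gamma(u)^2\,\Gamma\big(\tfrac12-u\big)^2(\tan\pi u-\cot\pi u)\Big(\frac1u+\frac1{u-\frac12}\Big).$$
By the symmetry $u\mapsto\frac12-u$, its integral over $\operatorname{Re}u=\frac14$, divided by $2\pi i$, equals $2\pi[J(0)+J(\frac12)]$. Straightening the contour crosses the two poles $w=\pm(\frac14-\varepsilon)$, which contribute equally. Hence
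$$J(0)+J\big(\tfrac12\big)=\lim_{\varepsilon\to0^+}\Gamma(\varepsilon)^3\Big[\frac1{R(\varepsilon)}-\frac{R(-\varepsilon)^3}{R(-2\varepsilon)}\Big]=\Big(\frac73+\frac{35}3\Big)\zeta(3).$$
This gives $J(0)=28\zeta(3)$. ∎

### 3.3. The invariant part

Put $x:=-1/t=4\xi^6/(1-\xi^6)^2$, and
$$A(x):={}_3F_2\big(\tfrac12,\tfrac12,\tfrac12;\tfrac56,\tfrac76;-x\big),\qquad B(x):={}_3F_2\big(\tfrac12,1,1;\tfrac56,\tfrac76;-x\big).$$

**Lemma 3.3.** *For $0<\xi<1$, we have $\Omega_{[0]}=-\frac3\pi A(x)B(x)\,dx$.*

*Proof.* The standard expansion of the $_3F_2$ in (2.2) at $t=\infty$ has three terms, with leading powers $x^{1/3}$, $x^{1/2}$ and $x^{2/3}$. These are $F_{[2]}$, $F_{[3]}$ and $F_{[4]}$, respectively. The middle term is
$$F_{[3]}=\frac{\Gamma(-\frac16)\Gamma(\frac16)}{\Gamma(\frac13)\Gamma(\frac23)\Gamma(\frac12)^2}\sqrt x\,A(x)=-\frac{6\sqrt{3x}}\pi A(x).$$

Next, multiply (2.5) by $\frac{1+\xi^2}{1-\xi^2}=1+2\sum_{n\ge1}\xi^{2n}$ and keep the exponents congruent to 3 modulo 6. This gives
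$$\Lambda_{[3]}=\sqrt{3x}\;W\,\frac{d\xi}\xi,\qquad W:=\sum_{k\ge0}\Big(\frac{\xi^{6k}}{6k+1}-\frac{\xi^{6k+6}}{6k+5}\Big).$$
Termwise differentiation shows that
$$\Big[\Big(\xi\frac d{d\xi}\Big)^2-1\Big]W=-\frac{1+\xi^6}{1-\xi^6}=-\sqrt{1+x}.$$
With $\partial=x\frac d{dx}$, we have $\xi\frac d{d\xi}=6\sqrt{1+x}\,\partial$. So $W/\sqrt{1+x}$ is a power series in $x$ that solves
$$\Big[36\partial^2-1+36x\big(\partial+\tfrac12\big)(\partial+1)\Big]\frac W{\sqrt{1+x}}=-1 .$$
Comparing coefficients shows that the only such series is $B(x)$. Thus $\Lambda_{[3]}=B(x)\,dx/(2\sqrt{3x})$, and the claim follows. ∎

**Proposition 3.4.** *As $Y\to\infty$, we have*
$$\int_{\tau_0}^{\tau_Y}\Omega_{[0]}=-\frac{\pi^2Y^3}3+\frac{\pi^2Y}{12}-\frac{4\zeta(3)}{3\pi}+o(1).$$

*Proof.* For $0<\operatorname{Re}u<\frac12$, the Mellin transforms of $A$ and $B$ are
$$\widehat A(u)=\frac{\Gamma(u)\Gamma(\frac12-u)^3}{3\sqrt\pi\,\Gamma(\frac56-u)\Gamma(\frac76-u)},\qquad \widehat B(u)=\frac{\sqrt\pi\,\Gamma(u)\Gamma(\frac12-u)\Gamma(1-u)^2}{3\,\Gamma(\frac56-u)\Gamma(\frac76-u)}.$$
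Both decay exponentially on vertical lines.

Let $0<\varepsilon<\frac14$. Apply Parseval's formula on a line $\frac12-\varepsilon<\operatorname{Re}u<\frac12$. Then move this line to $\operatorname{Re}u=\frac14$, across the pole $u=\frac12-\varepsilon$. We obtain
$$\int_0^\infty A(x)B(x)\frac{dx}{x^{\varepsilon}}=\frac\pi{2\sqrt3}\widehat A\big(\tfrac12-\varepsilon\big)+\frac1{2\pi i}\int_{\operatorname{Re}u=1/4}\widehat A(u)\widehat B(1-\varepsilon-u)\,du.\tag{3.6}$$

By the duplication and triplication formulae, the first term on the right equals
$$\frac{108^\varepsilon}{12\varepsilon^3}\,\frac{\Gamma(1+\varepsilon)^4\Gamma(1-2\varepsilon)}{\Gamma(1-\varepsilon)\Gamma(1+3\varepsilon)}=108^\varepsilon\Big[\frac1{12\varepsilon^3}-\frac{\pi^2}{72\varepsilon}+\frac{5\zeta(3)}6+O(\varepsilon)\Big].$$

The second term is holomorphic at $\varepsilon=0$. The reflection formula gives
$$\widehat A(u)\widehat B(1-u)=\frac{\Gamma(u)^2\Gamma(\frac12-u)^2\,(3\tan\pi u-\cot\pi u)}{36\,(u-\frac12)}.$$
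Substitute $u\mapsto\frac12-u$ in the cotangent part. By Lemma 3.2, the second term of (3.6) tends to
$$\frac{3J(\frac12)+J(0)}{36}=-\frac{7\zeta(3)}{18}.$$
Therefore
$$\int_0^\infty\frac{A(x)B(x)}{(108x)^{\varepsilon}}\,dx=\frac1{12\varepsilon^3}-\frac{\pi^2}{72\varepsilon}+\frac{4\zeta(3)}9+O(\varepsilon).\tag{3.7}$$

Put $\lambda=\log(108x)$. The poles of $\widehat A$ and $\widehat B$ show that, as $x\to\infty$,
$$xA(x)B(x)=Q(\lambda)+O(x^{-1/4})$$
for some quadratic polynomial $Q$. The integral $\int_0^\infty Q(\lambda)e^{-\varepsilon\lambda}d\lambda$ contains only negative powers of $\varepsilon$. So the polar part of (3.7) determines $Q(\lambda)=\frac{\lambda^2}{24}-\frac{\pi^2}{72}$. The constant term of (3.7) then gives
$$\int_0^xA(x')B(x')\,dx'=\frac{\lambda^3-\pi^2\lambda}{72}+\frac{4\zeta(3)}9+o(1).$$
At $\tau_Y$, we have $\lambda=2\pi Y+O(e^{-2\pi Y})$ by (2.2). Multiplying by $-3/\pi$, as in Lemma 3.3, finishes the proof. ∎

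*Proof of Theorem 1.1(a).* Adding Propositions 3.1 and 3.4, we find
$$\int_{\tau_0}^{\tau_Y}\Omega=\frac{\pi^2Y}2-\frac{7\zeta(3)}{4\pi}-2\pi\int_0^\infty g(iy)\ell(iy)\,y\,dy+o(1).$$
Inserting this into (2.6) gives (1.7). ∎

## 4. Integrals involving products of Eisenstein series

In §4.1, we apply the change of variables of Rogers and Zudilin [13] to the integral in (1.7). In §4.2, we identify the resulting product of Eisenstein series.

### 4.1. Exchange of summation indices

For $|p|<1$, set
$$U(p):=\sum_{\substack{m,k\ge1\\ k\text{ odd}}}m\,(p^{mk}-p^{3mk}),\qquad V(p):=\frac{\theta(p^3)^4-\theta(p)^4}8,$$
where $\theta(p):=\sum_{n\in\mathbb Z}(-1)^np^{n^2}$.

**Lemma 4.1.** *We have*
$$\int_0^\infty g(iy)\ell(iy)\,y\,dy=4\int_0^\infty U(e^{-\pi y})V(e^{-\pi y})\frac{dy}y .$$

*Proof.* By (1.6) and (2.7), the left-hand side equals
$$8\sum_{\substack{j,k,m,n\ge1\\ j,k,n\text{ odd}}}\frac{m^3}j\int_0^\infty\big(e^{-\pi jky}-e^{-3\pi jky}\big)\Big(\frac19e^{-\pi mn/(3y)}-e^{-\pi mn/y}\Big)\frac{dy}{y^3}.$$
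The integrals of the absolute values decay like $e^{-c\sqrt{jkmn}}$, up to polynomial factors, for some $c>0$. So all rearrangements are allowed.

In each term, replace $y$ by $my/j$. The factor $m^3/j$ becomes $mj$, and the products $jk$ and $mn$ in the exponents become $mk$ and $jn$. The sum over $m$ and $k$ is then $U(e^{-\pi y})$. Jacobi's formulae give
$$\sum_{j,n\text{ odd}}j\,e^{-\pi jn/y}=\frac{\vartheta_2(i/y)^4}{16}=\frac{y^2\theta(e^{-\pi y})^4}{16}.$$
So the sum over $j$ and $n$ is $\frac12y^2V(e^{-\pi y})$. ∎

### 4.2. Reduction to $L$-values

Write $\tilde f(p):=\sum_{n\ge1}a_np^n$.

**Lemma 4.2.** *We have $12\,U(p)V(p)=\tilde f(p)+8\tilde f(p^2)-pV'(p)$.*

*Proof.* Put $p=e^{2\pi i\sigma}$, and let $E_2(\sigma)=1-24\sum_{m,n\ge1}mp^{mn}$. Then
$$24U=E_2(2\sigma)-E_2(\sigma)-E_2(6\sigma)+E_2(3\sigma).$$
Since $dE_2(d\sigma)-E_2(\sigma)\in M_2(\Gamma_0(d))$, we have $12U+\frac16E_2\in M_2(\Gamma_0(6))$. Also $V\in M_2(\Gamma_0(12))$, so its Serre derivative $pV'-\frac16E_2V$ lies in $M_4(\Gamma_0(12))$.

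It follows that $12UV+pV'\in M_4(\Gamma_0(12))$. This space also contains $\tilde f(p)+8\tilde f(p^2)$, and its Sturm bound is 8. Both constant terms vanish, and Table 2 verifies the next eight coefficients. ∎

**Table 2.** Coefficients of $p^n$.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $U$ | 1 | 2 | 3 | 4 | 6 | 6 | 8 | 8 |
| $V$ | 1 | −3 | 3 | −3 | 6 | −9 | 8 | −3 |
| $UV$ | 0 | 1 | −1 | 0 | −2 | 3 | −6 | 4 |
| $\tilde f$ | 1 | −2 | −3 | 4 | 6 | 6 | −16 | −8 |

*Proof of Theorem 1.1(b).* Put $p=e^{-\pi y}$. Each of $\tilde f(p)$, $\tilde f(p^2)$ and $pV'(p)$ decays exponentially as $y\to0^+$ and as $y\to\infty$. Their Mellin transforms are therefore entire. Evaluating the first two at $s=0$, we get
$$\int_0^\infty\tilde f(p)\frac{dy}y=\int_0^\infty\tilde f(p^2)\frac{dy}y=L'(f,0).$$

By Jacobi's four-square theorem, the Dirichlet series of $V$ is
$$L(V,s)=(1-2^{1-s})(1-2^{2-s})(1-3^{-s})\zeta(s)\zeta(s-1).$$
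Hence
$$\int_0^\infty pV'(p)\frac{dy}y=\lim_{s\to0}\frac{\Gamma(s)}{\pi^s}L(V,s-1)=-42\,\zeta(-1)\zeta'(-2)=-\frac{7\zeta(3)}{8\pi^2}.$$

Lemmas 4.1 and 4.2 now give
$$\int_0^\infty g(iy)\ell(iy)\,y\,dy=3L'(f,0)+\frac{7\zeta(3)}{24\pi^2}.$$
Together with (1.7), this proves the first equality in (1.8).

Finally, $f(-1/(6\tau))=36\tau^4f(\tau)$, so $(\sqrt6/2\pi)^s\,\Gamma(s)L(f,s)$ is invariant under $s\mapsto4-s$. Thus $L'(f,0)=27L(f,4)/(2\pi^4)$, which gives the second equality. ∎

## 5. Discussion and outlook

### 5.1. A series involving the Domb numbers

In view of (2.1), Theorem 1.1 is equivalent to the evaluation
$$\sum_{n=1}^\infty\binom{2n}n\frac{D_n}{n\,64^n}=6\log2-\frac{324L(f,4)}{\pi^4}-\frac{28\zeta(3)}{3\pi^2}.$$
It shows that the closeness of $h_4$ to 2, observed in [15], is a numerical near-relation among $1$, $L(f,4)/\pi^4$ and $\zeta(3)/\pi^2$.

### 5.2. Other lattices

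Our argument depends on two special features of $\mathbb Z^4$. The function $\mathscr D$ has a modular parametrization, and the endpoint $z=\frac1{16}$ corresponds to an elliptic point of order 6 for the Fricke extension of $\Gamma_0(3)$.

For $d\ge5$, we know of no modular parametrization of the series that replaces $\mathscr D$. The constants $h_d$ for $d\ge5$ are not evaluated here, and neither are those of the four-dimensional diamond and face-centred cubic lattices. Formulae (1.3) and (1.8) lead us to ask whether the last two can also be expressed through $L$-values of newforms of weight 4.

## References

[1] G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press, 1999.

[2] M.-J. Bertin, A. Feaver, J. Fuselier, M. Lalín and M. Manes, Mahler measure of some singular K3-surfaces, *Contemp. Math.* 606 (2013), 149–169.

[3] J. M. Borwein and P. B. Borwein, *Pi and the AGM*, Wiley, 1987.

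[4] R. Burton and R. Pemantle, Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances, *Ann. Probab.* 21 (1993), 1329–1371.

[5] H. H. Chan, S. H. Chan and Z. Liu, Domb's numbers and Ramanujan–Sato type series for $1/\pi$, *Adv. Math.* 186 (2004), 396–410.

[6] H. H. Chan and W. Zudilin, New representations for Apéry-like sequences, *Mathematika* 56 (2010), 107–117.

[7] J. L. Felker and R. Lyons, High-precision entropy values for spanning trees in lattices, *J. Phys. A* 36 (2003), 8361–8365.

[8] A. J. Guttmann and M. D. Rogers, Spanning tree generating functions and Mahler measures, *J. Phys. A* 45 (2012), 494001.

[9] G. S. Joyce and I. J. Zucker, Evaluation of the Watson integral and associated logarithmic integral for the $d$-dimensional hypercubic lattice, *J. Phys. A* 34 (2001), 7349–7354.

[10] Yu. I. Manin, Periods of parabolic forms and $p$-adic Hecke series, *Math. USSR-Sb.* 21 (1973), 371–393.

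[11] M. A. Papanikolas, M. D. Rogers and D. Samart, The Mahler measure of a Calabi–Yau threefold and special $L$-values, *Math. Z.* 276 (2014), 1151–1163.

[12] M. D. Rogers, New $_5F_4$ hypergeometric transformations, three-variable Mahler measures, and formulas for $1/\pi$, *Ramanujan J.* 18 (2009), 327–340.

[13] M. Rogers and W. Zudilin, From $L$-series of elliptic curves to Mahler measures, *Compos. Math.* 148 (2012), 385–414.

[14] D. Samart, Three-variable Mahler measures and special values of modular and Dirichlet $L$-series, *Ramanujan J.* 32 (2013), 245–268.

[15] R. Shrock and F. Y. Wu, Spanning trees on graphs and lattices in $d$ dimensions, *J. Phys. A* 33 (2000), 3881–3902.

[16] F. Y. Wu, Number of spanning trees on a lattice, *J. Phys. A* 10 (1977), L113–L115.

[17] Y. Zhou, Wick rotations, Eichler integrals, and multi-loop Feynman diagrams, *Commun. Number Theory Phys.* 12 (2018), 127–192.

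[18] Y. Zhou, On Laporta's 4-loop sunrise formulae, arXiv:1801.02182.

[19] Y. Zhou, Mahler measures and vacuum determinants, arXiv:2612.25106.
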